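\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\mP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\orb{orb}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PGU{PGU}

\begin{document}
\title{Near-injectivity and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$. We show that a covering of curves over $K$ is at most $c$-to-$1$ on rational points outside a sparse set, where $c$ depends only on $K$ and on the largest power of $p$ dividing a ramification index. The dependence on wild ramification is necessary, and the exceptional set can be infinite.
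\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Background}
The theorems of Mazur and Merel say that an isogeny of elliptic curves over a fixed number field is boundedly-many-to-one on rational points, however large its degree. The \emph{near-injectivity problem} asks for such a bound for other maps of curves, once finitely many fibers are discarded. The case of polynomials is the subject of work of Avanzi--Zannier \cite{AZ} and Carney--Hortsch--Zieve \cite{CHZ}. Zieve conjectured that every nonconstant rational function over $\mathbb Q$ is at most $16$-to-$1$ over all but finitely many values, see \cite{Seg} and \cite[\S1]{NZ1}. This conjecture is among the motivations for the classification of monodromy groups of indecomposable complex coverings in \cite{NZ1,NZ2}.

We consider the same problem over a global function field $K$ of characteristic $p$ with constant field $\F_q$. The counterpart of Mazur's theorem is due to Levin \cite{Lev}, but we know of no earlier bound for general maps which is independent of the degree. In fact the literal analogue of near-injectivity fails, for two reasons. An additive polynomial can have an arbitrarily large kernel in $K$. Moreover, the Frobenius map gives infinitely many totally split fibers for certain tame coverings of arbitrarily large degree, see Section~\ref{sec:examples}. We show that near-injectivity holds once wild ramification and Frobenius are taken into account.

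\subsubsection*{Main result}
Curves are smooth, projective and geometrically connected, and a \emph{covering} is a finite separable morphism of curves. Separability is no restriction here, since a nonconstant morphism is a power of Frobenius, which is injective on points, followed by a covering.

Call a subset of $Y(K)$ \emph{sparse} if it has $O(\log B)$ elements of logarithmic height at most $B$, with respect to an ample divisor on $Y$. For comparison, $\F_q(t)$ has more than $q^{B}$ elements of height at most $B$ for every positive integer $B$.

A \emph{right factor} of a covering $f$ over $K$ is a covering $f_2$ for which $f=f_1\circ f_2$ over $K$. Let $w(f)$ be the largest power of $p$ which divides a ramification index of a right factor of $f$ having at most three geometric branch points. Then $w(f)$ divides a ramification index of $f$ itself. In particular $w(f)=1$ if $f$ is tame, and also if $f$ is indecomposable with at least four branch points.

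\begin{thm}\label{thm:main}
Let $K$ be a global function field of characteristic $p$, and let $w\geq1$ be a power of $p$. There is a constant $c=c(K,w)$ such that, for every covering $f:X\to Y$ over $K$ with $w(f)\leq w$, the points of $Y(K)$ with more than $c$ preimages in $X(K)$ form a sparse set. For $K=\F_q(t)$ and $w=1$, one can take $c=\max\{100,2(q+1)\}$.
\end{thm}

The constant $2(q+1)$ is best possible for odd $q\geq49$, already for rational functions, so it plays the role of the number $16$ in Zieve's conjecture. In general one must have $c(K,w)\geq w$, and ``sparse'' cannot be replaced by ``finite''.

Two questions remain. We do not know whether the exceptional set can be taken finite when $X=\mP^1$. We also do not know whether $c(K,w)$ can be taken linear in $w$; our proof gives a far larger value.

\subsubsection*{About the proof of Theorem \ref{thm:main}}
If the fibers with at least $N$ rational points do not form a sparse set, then the $N$-th fiber power of $f$ has a component $Z$ of genus at most $1$ outside the diagonals. After replacing $f$ by a right factor, we show that for large $N$ the Galois closure of $f$ also has genus at most $1$.

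The principle that a fiber product of small genus forces ramification to resemble that of a Galois covering is used by Neftin--Zieve \cite[\S4]{NZ2}, who attribute the idea to Do--Zieve. Their setting is an irreducible fiber product in characteristic $0$. We need a version for a single component and an arbitrary monodromy group. In Section~\ref{sec:inertia} we obtain one by applying Olson's addition theorem to the fixed points of subgroups of inertia. This settles the matter unless $f$ is wild with at most three branch points.

For such $f$ the conclusion is false over an algebraically closed field, see Example~\ref{ex:herm}. Furthermore, a bound on $w$ does not bound the order of a wild inertia group, and does not keep its ramification jumps away from $0$. These difficulties occupy Section~\ref{sec:wild}. A small jump forces some point stabilizer in the wild inertia group to have many conjugates. An isoperimetric inequality, summed over these conjugates, then yields a point of degree at most $16$ on a quotient of $Z$ at which many projections to $X$ agree. This is impossible, because the residue field of such a point has few roots of unity.

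Section~\ref{sec:low} treats Galois closures of genus at most $1$, and Section~\ref{sec:proof} completes the proof. The classification of finite simple groups is not used.

\section{Preliminaries and notation}

Let $k$ be an algebraic closure of $K$, and $K'$ the perfect closure of $K$ in $k$. Groups act on the left. We write $J_\alpha$ for the stabilizer of $\alpha$ in $J$, and $\orb(J,\Sigma)$ for the number of orbits of $J$ on $\Sigma$.

\subsection{Ramification}\label{sec:ram}
Let $\tX\to Y$ be a Galois covering over $k$ with group $G$. For $y\in Y(k)$, let $I=I_0\supseteq I_1\supseteq\cdots$ be the lower ramification groups at a point over $y$. Then $I=P\rtimes C$, where $P:=I_1$ is a $p$-group and $C$ is cyclic of order prime to $p$. An integer $j\geq1$ is a \emph{jump} if $I_j\neq I_{j+1}$. The upper index corresponding to $j$ is
\[
v_j:=\sum_{s=1}^j\frac{|I_s|}{|I|}.
\]
We use two facts from \cite[Ch.~IV, Propositions 9 and 14]{Ser}. If $j$ is a jump and $c\in C$ centralizes $I_j/I_{j+1}$, then $c^j=1$. The upper numbering is compatible with quotients.

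Let $\Sigma$ be a transitive $G$-set and $V\to Y$ the corresponding covering. The points of $V$ over $y$ correspond to the $I$-orbits on $\Sigma$, and their ramification indices are the orbit lengths. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
\frac{2g_V-2}{|\Sigma|}=2g_Y-2+\sum_yR_V(y),\qquad
R_V(y):=\sum_{j\geq0}\frac{|I_j|}{|I|}\Bigl(1-\frac{\orb(I_j,\Sigma)}{|\Sigma|}\Bigr),
\end{equation}
by the conductor--discriminant formula \cite[Ch.~VI]{Ser}.

\subsection{Rational points}

\begin{lem}\label{lem:sparse}
Let $V$ be a geometrically integral one-dimensional variety over $K$ whose smooth projective model over $k$ has genus at least $2$. The image of $V(K)$ under a nonconstant morphism to a curve is sparse.
\end{lem}
\begin{proof}
We may replace $K$ by a finite extension and assume that $V(K)$ is infinite. By Samuel's theorem \cite{Sam}, we may then assume that $V$ is birational to the base change of a curve $V_0$ over the constant field. Points of $V_0(K)$ are morphisms to $V_0$ from the curve with function field $K$. Each nonconstant one is a power of Frobenius followed by a separable map from one of finitely many curves, and there are finitely many such separable maps by the de Franchis theorem. Hence $O(\log B)$ of these morphisms have degree at most $B$. Their degree is a height attached to an ample divisor on $V_0$, and the lemma follows.
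\end{proof}

A nontrivial automorphism $\epsilon$ of an elliptic curve has at most $\deg(1-\epsilon)\leq4$ fixed points. We use this here and in Section~\ref{sec:low}.

\begin{lem}\label{lem:torsion}
There is a constant $\tau_K$, which may be taken to be $50$ for $K=\F_q(t)$, with the following property. Let $E$ be an elliptic curve over $K'$ and $A$ a finite subgroup of $E(K')$.
\begin{enumerate}
\item If $j(E)\notin\F_q$, then $|A|\leq\tau_K$.
\item If $j(E)\in\F_q$, then either $|A|\leq4$, or $E$ is the base change of an elliptic curve over $\F_q$ and $|A|\leq(\sqrt q+1)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $E$ and the points of $A$ are defined over some $K^{1/p^s}\cong K$. Thus (1) is Levin's theorem \cite{Lev}, and the value $50$ comes from McDonald's list of torsion groups over $\F_q(t)$ \cite{McD}.

In (2), $E$ is the twist of a curve $E_0$ over $\F_q$ by a cocycle. If the cocycle takes a value $\epsilon\neq1$ on $\Gal(k/\overline\F_qK')$, then $A$ embeds in the fixed points of $\epsilon$, because the torsion of $E_0$ is defined over $\overline\F_q$. Otherwise $E$ descends to $\F_q$ and $A\subseteq E(\F_q)$.
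\end{proof}

\subsection{Setup}\label{sec:setup}
In Sections \ref{sec:inertia}--\ref{sec:low}, $f:X\to Y$ is a covering of degree $n$ over $K'$, and $u_1,\dots,u_N:Z\to X$ are distinct coverings over $K'$ for which $f\circ u_i$ is independent of $i$. We assume:
\begin{enumerate}
\item[(a)] the fields $u_i^*k(X)$ generate $k(Z)$;
\item[(b)] $k(Y)=\{\phi\in k(X):u_1^*\phi=\dots=u_N^*\phi\}$;
\item[(c)] $g_Z\leq1$.
\end{enumerate}
Let $d$ be the common degree of the $u_i$. By (a), the Galois closure $\tX$ of $Z\to Y$ over $k$ is also that of $f$. Its group $G$ acts faithfully and transitively on the set $\Omega$ of the $n$ embeddings $k(X)\to k(\tX)$ over $k(Y)$.

Put $\lambda:=(u_1^*,\dots,u_N^*)\in\Omega^N$, $H:=G_{\lambda_1}$ and $U:=G_\lambda$. We call the elements of $\cL:=G\lambda$ \emph{lines}. A line has $N$ distinct entries, so $n\geq N$. By (a), the $G$-set $\cL$ corresponds to $Z$. For $\mathcal S\subseteq\cL$ put $\mu(\mathcal S):=|\mathcal S|/d$, so that
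\[
\mu\{\ell:\ell_i\in A\}=|A|\qquad\text{for all $i$ and all }A\subseteq\Omega.
\]
Blocks containing $\lambda_1$ correspond to fields between $k(Y)$ and $k(X)$. Hence (b) says that \emph{no proper block of $\Omega$ contains all entries of a line}.

For $J\leq G$ and any position $i$, put
\begin{equation}\label{eq:Delta}
\Delta(J):=\orb(J,\Omega)-\frac{\orb(J,\cL)}d=\frac1d\sum_{\ell\in\cL}\Bigl(\frac1{|J\ell_i|}-\frac1{|J\ell|}\Bigr).
\end{equation}
Every summand is nonnegative, and is at least $1/(2|J\ell_i|)$ if $J_\ell\neq J_{\ell_i}$. Comparing \eqref{eq:RH} for $X$ and for $Z$, and using (c), we get
\begin{equation}\label{eq:total}
\sum_y\sum_{j\geq0}\frac{|I_j|}{|I|}\Delta(I_j)=\frac{2g_Z-2}d-(2g_X-2)\leq2.
\end{equation}
In particular $\Delta(I)\leq2$ for every inertia group $I$.

\section{Fixed points of inertia groups}\label{sec:inertia}

\begin{prop}\label{prop:three}
Assume $N>48$ and $g_{\tX}\geq2$. Then $g_Y=0$, and $f$ is wildly ramified with at most three branch points.
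\end{prop}

The proof uses Olson's theorem \cite{Ols} in the following form. Let $\mathcal A$ be a nonempty subset of a finite group $G$, and $\cB$ a generating set containing $1$. Then either $\mathcal A\cB=G$ or $|\mathcal A\cB|\geq|\mathcal A|+|\cB|/2$.

\begin{lem}\label{lem:free}
Let $J\leq G$ and $M\geq1$ satisfy $N>4M\Delta(J)$. If $J$ has an orbit of length at most $M$ on $\cL$, then $|J|\leq M$ and $J$ acts freely on $\cL$.
\end{lem}
\begin{proof}
Suppose that a line has a stabilizer $Q\neq1$ of index at most $M$ in $J$. The set $A$ of fixed points of $Q$ on $\Omega$ is proper and contains that line. Put
\[
\mathcal A:=\{g\in G:g\lambda_1\notin A\},\qquad
\cB:=\{g\in G:g^{-1}\lambda_1\in\{\lambda_1,\dots,\lambda_N\}\}.
\]
The set $\cB$ contains $H$ and has $N|H|$ elements. It generates $G$, since $\langle\cB\rangle\lambda_1$ is a block containing $\lambda$. The product $\mathcal A\cB$ consists of those $g$ for which $g\lambda$ has an entry outside $A$, so $\mathcal A\cB\neq G$.

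By Olson's theorem, at least $N|H|/(2|U|)=Nd/2$ lines $\ell$ have $\ell_1\in A$ and some entry outside $A$. For these lines $Q\leq J_{\ell_1}$ and $Q\not\leq J_\ell$. Hence \eqref{eq:Delta} gives $\Delta(J)\geq N/(4M)$, a contradiction.

Thus every orbit of length at most $M$ is regular. As there is such an orbit, $|J|\leq M$, and therefore all orbits are regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
If $g_Y\geq1$, then $g_Y=1$ and $Z\to Y$ is unramified by (c), so that $g_{\tX}=1$. Hence $g_Y=0$, and \eqref{eq:RH} gives
\begin{equation}\label{eq:two}
\sum_yR_Z(y)\leq2<\sum_yR_{\tX}(y).
\end{equation}
Call a branch point \emph{small} if $|I|\leq6$, and \emph{large} otherwise. Apply Lemma~\ref{lem:free} to $I$ with $M=6$. At a small point $I$ acts freely on $\cL$, so $R_Z(y)=R_{\tX}(y)\geq1/2$. At a large point all orbits have length at least $7$, so $R_Z(y)\geq6/7$. By \eqref{eq:two} there is a large point. Since $6/7+3/2>2$, there are at most three branch points.

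Suppose that $f$ is tame. Then $R_{\tX}(y)=1-1/|I|<1$, so there are exactly three branch points. Two of them are small, as $12/7+1/2>2$. Their contributions add up to at most $8/7<1/2+2/3$, so both equal $1/2$. Then $\sum_yR_{\tX}(y)<2$, contradicting \eqref{eq:two}.
\end{proof}

\section{Wild inertia groups}\label{sec:wild}

In this section we assume that the $p$-part of every ramification index of $f$ is at most $w$, a power of $p$. Equivalently, all orbits of the groups $P$ on $\Omega$ have length at most $w$.

\begin{prop}\label{prop:wild}
There are positive integers $N_1=N_1(q,w)$ and $\nu=\nu(w)$ with the following property. If $N>N_1$, then for every $y\in Y(k)$:
\begin{enumerate}
\item $|P|\leq w$, and $P$ acts freely on $\cL$;
\item the number $s(y):=\sum_{j\geq1}(|I_j|-1)/|I|$ is an integer multiple of $1/(\nu w)$.
\end{enumerate}
\end{prop}

We first deduce the consequence we need.

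\begin{cor}\label{cor:closure}
There is a constant $N_2=N_2(q,w)$ such that $g_{\tX}\leq1$ whenever $N>N_2$.
\end{cor}
\begin{proof}
Put $M_0:=1$ and $M_{i+1}:=3\nu wM_i^3$, and let $N_2:=\max\{48,N_1,8M_4\}$. Suppose $N>N_2$ and $g_{\tX}\geq2$. By Proposition~\ref{prop:three} there are at most three branch points, and \eqref{eq:two} holds. Choose $i\in\{0,1,2,3\}$ so that no inertia group has order in $(M_i,M_{i+1}]$.

Apply Lemma~\ref{lem:free} with $M=M_{i+1}$. An inertia group of order at most $M_i$ acts freely on $\cL$, and all orbits of the other inertia groups are longer than $M_{i+1}$. Put
\[
\Theta:=\sum_ys(y)+\sum_{|I|\leq M_i}\Bigl(1-\frac1{|I|}\Bigr)+\sum_{|I|>M_{i+1}}1,
\]
where the sums run over branch points. Then $\Theta\geq\sum_yR_{\tX}(y)>2$. The denominator of $\Theta$ is at most $\nu wM_i^3$, so $\Theta\geq2+3/M_{i+1}$.

On the other hand $R_Z(y)=s(y)+1-\orb(I,\cL)/|\cL|$, because $P$ acts freely on $\cL$. Hence $\Theta<\sum_yR_Z(y)+3/M_{i+1}\leq2+3/M_{i+1}$, a contradiction.
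\end{proof}

The proof of Proposition~\ref{prop:wild} needs three lemmas. The first relates conjugates of a point stabilizer to ramification jumps.

\begin{lem}\label{lem:jump}
There is an integer $b=b(w)$ with the following property. If $\alpha\in\Omega$ and $P_\alpha$ has exactly $m>1$ conjugates under $I$, then for some $j\geq1$ the group $(I_j)_\alpha$ has exactly $m$ conjugates under $I$, and $v_j\geq1/(bm)$.
\end{lem}
\begin{proof}
The normalizers $L_j$ of $(I_j)_\alpha$ in $I$ increase with $j$. The group $L_1$ has index $m$, and $L_j=I$ for large $j$. Let $j$ be maximal with $L_j=L_1$, choose $g\in L_{j+1}\setminus L_j$, and put $\beta:=g\alpha$. Then $\alpha$ and $\beta$ have the same stabilizer in $I_{j+1}$, but different stabilizers in $I_j$.

Let $V_\alpha$ be the kernel of $P$ on the orbit $P\alpha$, and put $V:=V_\alpha\cap V_\beta$. Then $|P/V|\leq(w!)^2$. As $V$ fixes $\alpha$ and $\beta$, the preceding paragraph shows that $I_jV\neq I_{j+1}V$.

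The group $I':=PL_1$ is normal in $I$, of index $m'\leq m$. It normalizes $V_\alpha$, hence also $V_\beta=gV_\alpha g^{-1}$ and $V$. Write $I'=P\rtimes C'$, and let $C''$ be the centralizer of $P/V$ in $C'$. Then $VC''$ is normal in $I'$, and the quotient $\bar I$ has order at most $b:=(w!)^2\cdot((w!)^2)!$. Since $P/V$ embeds in $\bar I$, the groups $I_j$ and $I_{j+1}$ have different images in $\bar I$.

For $s\geq1$ the $s$-th lower ramification group of $I'$ is $I_s$. Thus the upper index for $I'$ corresponding to $j$ is $m'v_j$, and this is a positive upper jump of $\bar I$. Every such jump is at least $1/|\bar I|$, so $m'v_j\geq1/b$.
\end{proof}

The second lemma is proved by a standard averaging argument for vertex-transitive graphs, cf.\ \cite{BS,CS}.

\begin{lem}\label{lem:edge}
If $W\subseteq\Omega$ and $0<|W|\leq n/2$, then there are positions $i,i'$ such that
\[
\mu\{\ell:\ell_i\in W,\ \ell_{i'}\notin W\}\geq\tfrac1{14}\min\{|W|,N\}.
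\]
\end{lem}
\begin{proof}
Join two points of $\Omega$ if they lie on a common line. The components of this graph are blocks containing lines, so the graph is connected. Each ball of radius $1$ has at least $N$ points. Taking such balls around every third vertex of a geodesic shows that a ball of radius $\rho$ has at least $\min\{n,\rho N/3\}$ points. For $\rho:=\lceil6|W|/N\rceil$ this is at least $2|W|$, so at least half of any ball of radius $\rho$ lies outside $W$.

Fix $\alpha\in\Omega$, and let $g\in G$ be uniformly distributed. Averaging over the ball around $\alpha$ gives a point $\gamma$, at distance at most $\rho$ from $\alpha$, such that $g\alpha\in W$ and $g\gamma\notin W$ with probability at least $|W|/(2n)$. Hence some edge $(\ell_i,\ell_{i'})$ of a geodesic from $\alpha$ to $\gamma$ satisfies $g\ell_i\in W$ and $g\ell_{i'}\notin W$ with probability at least $|W|/(2n\rho)$. Now $g\ell$ is uniformly distributed in $\cL$, and $\mu(\cL)=n$. The lemma follows, since $|W|/(2\rho)\geq\min\{|W|,N\}/14$.
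\end{proof}

The third lemma is where the finiteness of the constant field enters.

\begin{lem}\label{lem:local}
Let $V$ be a curve over $K'$, and let $z\in V(k)$ have degree at most $16$ over $K'$. Consider distinct coverings $V\to X$ over $K'$ which have the same composition with $f$ and the same value at $z$. There are fewer than $q^{16}w$ of them.
\end{lem}
\begin{proof}
Work over $K'':=K'(z)$, which contains fewer than $q^{16}$ roots of unity. Let $x\in X$ and $y\in Y$ be the images of $z$, and let $F_z,F_x,F_y$ be the completed function fields. The coverings induce distinct $F_y$-embeddings $F_x\to F_z$.

The extension $F_x/F_y$ is totally ramified, of degree $ep^a$ with $p\nmid e$ and $p^a\leq w$. By Hensel's lemma, $F_x$ contains an $e$-th root $\pi$ of a uniformizer of $F_y$. The images of $\pi$ differ by roots of unity of $F_z$, and these lie in $K''$. Each embedding of $F_y(\pi)$ has at most $p^a$ extensions to $F_x$.
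\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
Fix $y$ with $P\neq1$, and put $m_0:=2^{w+1}$. Throughout, $N$ is large in terms of $q$ and $w$. In Steps I--III we suppose that some $P_\alpha$ has $m\geq m_0$ conjugates under $I$, and derive a contradiction.

\smallskip
{\bf Step I:} {\it Constructing a small $I$-invariant set.}
Take $j$ as in Lemma~\ref{lem:jump} and put $J:=I_j$. Let $Q_1,\dots,Q_m$ be the conjugates of $J_\alpha$ under $I$, and put
\[
W_a:=\{\beta\in\Omega:J_\beta\leq Q_a\},\qquad \cB_i:=\{\ell\in\cL:J_\ell\neq J_{\ell_i}\}.
\]
The sets $W_a$ are nonempty, and $I$ permutes them transitively. A subgroup of index $e$ in $J$ has at most $2^e$ overgroups in $J$. Hence each point lies in $W_a$ for at most $2^w$ indices $a$, and $|W_a|\leq2^wn/m\leq n/2$.

If $\ell\in\cB_i$, then $(I_s)_\ell\neq(I_s)_{\ell_i}$ for $1\leq s\leq j$. So \eqref{eq:Delta} gives $\Delta(I_s)\geq\mu(\cB_i)/(2w)$ for these $s$, and \eqref{eq:total} yields
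\begin{equation}\label{eq:bad}
\mu(\cB_i)\leq 4w/v_j\leq b_1m\quad\text{for all }i,\qquad\text{where }b_1:=4wb.
\end{equation}
If $\ell$ has an entry in $W_a$ then $J_\ell\leq Q_a$. Therefore
\begin{equation}\label{eq:leave}
\text{if $\ell$ has an entry in $W_a$ and $\ell_{i'}\notin W_a$, then }\ell\in\cB_{i'}.
\end{equation}

The positions $i,i'$ which Lemma~\ref{lem:edge} provides for $W_1$ serve for every $W_a$, as these sets are translates of $W_1$. Summing over $a$ counts each line at most $2^w$ times, so \eqref{eq:bad} and \eqref{eq:leave} give
\[
\frac m{14}\min\{|W_1|,N\}\leq2^wb_1m.
\]
Put $b_2:=14\cdot2^wb_1$. For $N>b_2$ it follows that $|W_a|\leq b_2$.

Let $E:=\bigcup_aW_a$. This is a union of at most $b_2$ orbits of $I$, since each of its orbits meets $W_1$. Also $m\leq2^w|E|$. By \eqref{eq:leave}, a line meeting $E$ either has $\ell_1\in E$ or lies in $\cB_1$. Hence
\begin{equation}\label{eq:meet}
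\mu\{\ell:\ell\text{ meets }E\}\leq b_3|E|,\qquad\text{where }b_3:=1+2^wb_1.
\end{equation}

\smallskip
{\bf Step II:} {\it Choosing a quotient of $Z$ and a point on it.}
Put $r:=4b_2b_3q^{16}w$ and $D:=b_2\cdot2^{w^r}$. Call a line \emph{heavy} if more than $D$ of its entries lie in $E$. By \eqref{eq:meet},
\[
\sum_{i=1}^N\mu\{\ell\text{ not heavy}:\ell_i\in E\}\leq Db_3|E|.
\]
Thus for $N\geq r+2Db_3$ there is a set $S$ of $r$ positions such that
\[
\mu\{\ell\text{ heavy}:\ell_i\in E\}>|E|/2\qquad\text{for all }i\in S.
\]
Let $\kappa(\ell)$ be the number of $i\in S$ with $\ell_i\in E$. Then
\begin{equation}\label{eq:kappa}
\sum_{\ell\in\cL}\kappa(\ell)=dr|E|,\qquad\sum_{\ell\text{ heavy}}\kappa(\ell)>\frac{dr|E|}2.
\end{equation}

Let $Z_S$ be the curve over $K'$ whose function field is generated by the fields $u_i^*K'(X)$ with $i\in S$. It corresponds to the $G$-set of tuples $\ell_S:=(\ell_i)_{i\in S}$. For a point $z$ of $Z_S$ over $y$, let $\cL(z)$ be the set of lines $\ell$ for which $\ell_S$ lies in the $I$-orbit attached to $z$. These sets partition $\cL$, and $\kappa$ is constant on each of them.

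Consider the second sum in \eqref{eq:kappa}. By \eqref{eq:meet}, the lines with $\kappa<r/(4b_3)$ contribute at most $dr|E|/4$ to it. By the first equality in \eqref{eq:kappa}, the sets $\cL(z)$ in which less than a quarter of the lines are heavy also contribute at most $dr|E|/4$. Hence there is a point $z$ such that $\kappa\geq r/(4b_3)$ on $\cL(z)$, and at least a quarter of the lines in $\cL(z)$ are heavy.

\smallskip
{\bf Step III:} {\it Bounding the degree of $z$.}
The group $J_{\ell_S}$ has index at most $w^r$ in $J$, so it lies in at most $2^{w^r}$ of the groups $Q_a$. If it fixes a point of $W_a$ then it lies in $Q_a$. Hence it fixes at most $D$ points of $E$. For a heavy line $\ell$ it follows that $J_{\ell_S}$ does not fix $\ell$, so the point of $Z$ attached to $I\ell$ is ramified over $Z_S$.

Let $\delta$ be the degree of $Z\to Z_S$. The ramification indices of the ramified points over $z$ add up to at least $\delta/4$. So the part of the different lying over $z$ has degree at least $\delta/8$. The same holds for each Galois conjugate of $z$, because $Z\to Z_S$ is defined over $K'$. By (c), the whole different has degree at most $2\delta$. Thus $z$ has degree at most $16$ over the perfect field $K'$.

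Since $E$ consists of at most $b_2$ orbits of $I$, at least $r/(4b_2b_3)=q^{16}w$ of the projections $Z_S\to X$ take the same value at $z$. This contradicts Lemma~\ref{lem:local}.

\smallskip
{\bf Step IV:} {\it Conclusion.}
We now know that every $P_\alpha$ has fewer than $m_0$ conjugates under $I$. Put $\nu:=m_0!\,(w!)!$, and let $c\in C$. Then $c^{m_0!}$ normalizes $P_\alpha$, and hence the kernel $V_\alpha$ of $P$ on $P\alpha$. As $|P/V_\alpha|\leq w!$, the element $c^\nu$ centralizes $P/V_\alpha$. The groups $V_\alpha$ intersect trivially, so $c^\nu$ centralizes $P$. By Section~\ref{sec:ram}, $|C|$ therefore divides $\nu j$ for every jump $j$.

If $j$ is the smallest jump, then $I_1=\dots=I_j=P$ and $v_j=j/|C|\geq1/\nu$. So \eqref{eq:total} gives $\Delta(P)\leq2\nu$. Assume $N>8\nu w$. If all orbits of $P$ on $\cL$ were longer than $w$, then \eqref{eq:Delta} would give $\Delta(P)\geq n/(2w)>2\nu$. Hence Lemma~\ref{lem:free} applies to $P$ with $M=w$, which proves (1).

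For $1\neq g\in P$ let $j(g)$ be the jump for which $g\in I_{j(g)}\setminus I_{j(g)+1}$. Then
\[
s(y)=\frac1{|P|}\sum_{1\neq g\in P}\frac{j(g)}{|C|}.
\]
Since $|P|$ divides $w$, this proves (2).
\end{proof}

\section{Galois closures of genus $\leq1$}\label{sec:low}

\begin{prop}\label{prop:low}
Assume that $Z(K')$ is infinite.
\begin{enumerate}
\item If $g_{\tX}=0$ and every wild inertia group has order at most $w$, then
\[
N\leq\max\{60,\,w^3,\,2(q+1)\}.
\]
\item If $g_{\tX}=1$, then $N\leq\max\{96,\,2\tau_K,\,24(\sqrt q+1)^2\}$. The last term may be omitted if $K=\F_q(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\hat U:=\Gal(k(\tX)/K'(Z))$ normalizes $G$, and maps onto $\Gal(k/K')$ with kernel $U$. It acts on $\Omega$, viewed as the set of embeddings of $K'(X)$ over $K'(Y)$, and it fixes every $\lambda_i$.

(1) An element $\varphi\in\hat U$ fixes $g\lambda_1$ if and only if $g^{-1}\varphi g\varphi^{-1}\in H$. The fibers of the map $g\mapsto g^{-1}\varphi g\varphi^{-1}$ on $G$ are cosets of the centralizer $C_G(\varphi)$. Hence $N|H|\leq|H|\,|C_G(\varphi)|$, that is,
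\begin{equation}\label{eq:cent}
N\leq|C_G(\varphi)|.
\end{equation}

By Dickson's classification \cite[Theorem 1]{VM}, a finite subgroup of $\PGL_2(k)$ is one of the following:
\begin{itemize}
\item cyclic of order $m$ or dihedral of order $2m$, with $p\nmid m$;
\item $A_4$, $S_4$ or $A_5$;
\item an extension of a cyclic group of order dividing $p^a-1$ by a normal subgroup of order $p^a>1$;
\item $\PSL_2(p^a)$ or $\PGL_2(p^a)$.
\end{itemize}
A Sylow $p$-subgroup of $G$ fixes a point of $\tX$, so it has order at most $w$. Thus $N\leq|G|\leq\max\{60,w^3\}$, unless $G$ is of the first kind with $|G|>60$.

In that case choose a coordinate $x$ in which the cyclic subgroup of order $m$ consists of the maps $x\mapsto\zeta x$. This subgroup is characteristic, so $\hat U$ permutes $0$ and $\infty$. Choose $\varphi\in\hat U$ inducing the $q$-th power map on $\overline\F_q$. It acts on the subgroup by $\zeta\mapsto\zeta^{q}$ or by $\zeta\mapsto\zeta^{-q}$. Hence $|C_G(\varphi)|\leq2(q+1)$, and \eqref{eq:cent} proves (1).

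(2) Let $T\leq G$ be the subgroup of translations. Then $[G:T]\leq24$, and $[G:T]\leq2$ if the $j$-invariant of $\tX$ is transcendental over $\F_q$. Some orbit $T\lambda_i$ contains at least $N/[G:T]$ entries of $\lambda$. The stabilizer $T_0:=T_{\lambda_i}$ is normalized by $\hat U$. Let $A$ be the group of $\hat U$-invariant elements of $T/T_0$. The fixed points of $\hat U$ in $T\lambda_i$ correspond to $A$, so
\[
N\leq[G:T]\cdot|A|.
\]

If $U\not\leq T$, then an element of $U$ induces a nontrivial automorphism of the Jacobian of $\tX/T_0$ which fixes $A$. Hence $|A|\leq4$ and $N\leq96$.

If $U\leq T$, then $U\leq T_0$. The fixed field of $T_0\hat U$ then defines a model of $\tX/T_0$ over $K'$ which is dominated by $Z$. Its Jacobian $E$ satisfies $A\leq E(K')$, and $E(K')$ is infinite. Lemma~\ref{lem:torsion} now gives the bound. For $K=\F_q(t)$ the curve $E$ does not descend to $\F_q$, since otherwise $E(K')=E(\F_q)$ would be finite.
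\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that the points of $Y(K)$ with at least $N>100$ rational preimages do not form a sparse set. We bound $N$.

Let $Y^\circ$ be the complement of the branch locus of $f$. The $N$-tuples of distinct points of $X$ lying over a common point of $Y^\circ$ form a finite \'etale cover of $Y^\circ$. For one of its connected components $Z^\circ$, the image of $Z^\circ(K)$ in $Y(K)$ is not sparse. Being smooth and connected with a rational point, $Z^\circ$ is geometrically integral. Let $Z$ be its smooth projective model over $K'$, and let $u_1,\dots,u_N:Z\to X$ be the projections. Then $Z(K')$ is infinite and condition (a) of Section~\ref{sec:setup} holds. Condition (c) holds by Lemma~\ref{lem:sparse}.

The functions $\phi\in K(X)$ with $u_1^*\phi=\dots=u_N^*\phi$ form a field containing $K(Y)$, and so define a right factor of $f$. Replace $f$ by this factor, which does not increase $w(f)$. The field in question is the kernel of a $K$-linear map $K(X)\to K(Z^\circ)^{N-1}$, so its formation commutes with extension of scalars to $k$. Thus (b) holds as well.

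If $g_{\tX}=1$, then Proposition~\ref{prop:low}(2) bounds $N$. Otherwise $f$ has at most three branch points, by \eqref{eq:RH} if $g_{\tX}=0$ and by Proposition~\ref{prop:three} if $g_{\tX}\geq2$. By the definition of $w(f)$, the hypothesis of Section~\ref{sec:wild} is then satisfied. If $N>N_2(q,w)$, Corollary~\ref{cor:closure} gives $g_{\tX}=0$, and Proposition~\ref{prop:wild} shows that the wild inertia groups have order at most $w$. Proposition~\ref{prop:low}(1) now bounds $N$. So we may take
\[
c(K,w):=\max\{100,\ N_2(q,w),\ w^3,\ 2\tau_K,\ 24(\sqrt q+1)^2\}.
\]

Finally let $K=\F_q(t)$ and $w=1$. As $N>100=2\tau_K$, Proposition~\ref{prop:low}(2) excludes $g_{\tX}=1$. Hence $f$ has at most three branch points, and so it is tame. Proposition~\ref{prop:three} gives $g_{\tX}=0$, and Proposition~\ref{prop:low}(1) gives $N\leq2(q+1)$. \qed

\section{Realizing the bounds and the exceptions}\label{sec:examples}

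\begin{exam}
Let $\Gamma\leq\PGL_2(K)$ be finite, and let $f:\mP^1\to\mP^1/\Gamma$ be the quotient map. The set $f(\mP^1(K))$ is not sparse, and all but finitely many of its points have $|\Gamma|$ rational preimages.

For odd $q$, a dihedral subgroup of order $2(q+1)$ in $\PGL_2(\F_q)$ gives a tame rational function. So the last assertion of Theorem~\ref{thm:main} is sharp for odd $q\geq49$. The translations by an additive subgroup of $K$ of order $w$ give $w(f)=w$, so that $c(K,w)\geq w$.
\end{exam}

\begin{exam}
The exceptional set can be infinite. Let $K=\F_q(t)$. The Carlitz torsion field of an irreducible polynomial of degree $\delta$ is the function field of a curve $V$ over $\F_q$, and is Galois over $K$ with cyclic group $\Gamma$ of order $q^\delta-1$ \cite[Ch.~12]{Ros}.

Let $X$ be the twist of $V_K$ by this extension, so that $X(K)$ is the set of $\Gamma$-equivariant morphisms $V\to V$ over $\F_q$. As $\Gamma$ is abelian, it acts on $X$ over $K$, and the quotient map $f:X\to\mP^1$ is tame. Let $\mathrm{Fr}$ be the Frobenius endomorphism of $V$. For every $s\geq0$, the morphisms $\gamma\circ\mathrm{Fr}^s$ with $\gamma\in\Gamma$ are $q^\delta-1$ rational points in the fiber over $t^{q^s}$.
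\end{exam}

\begin{exam}\label{ex:herm}
The wild case of Proposition~\ref{prop:three} occurs with arbitrarily large $N$. Let $r\geq3$ be a power of $p$, and assume $\F_{r^2}\subseteq K$. Let $\tX$ be the Hermitian curve $y^r+y=x^{r+1}$, of genus $r(r-1)/2$, and let $G:=\PGU_3(r)$. This group acts faithfully and transitively on the set $\Omega$ of points of $\mP^2(\F_{r^2})$ outside $\tX$.

Let $\lambda$ list the $N=r^2$ points of $\Omega$ on the line at infinity. Put $Y:=\tX/G$, $X:=\tX/G_{\lambda_1}$ and $Z:=\tX/G_\lambda$. The maps $y\mapsto y+a$ with $a^r+a=0$ fix $\lambda$, and their quotient is the $x$-line. Hence $Z$ and $X$ have genus $0$.

It remains to check (b). The stabilizer of a block containing $\lambda$ contains both $G_{\lambda_1}$ and the stabilizer $B$ of the point at infinity of $\tX$. The group $B$ is maximal, because $G$ is doubly transitive on $\tX(\F_{r^2})$. It does not contain $G_{\lambda_1}$, since $|G_{\lambda_1}|=r(r+1)(r^2-1)$ does not divide $|B|=r^3(r^2-1)$. So the block is $\Omega$.
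\end{exam}

\end{document}
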